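\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb I}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\voc}{\operatorname{\mathsf{Voc}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathsf E}
\newcommand{\G}{\mathsf G}
\newcommand{\clip}[1]{\left[#1\right]_0^1}

\title{Cutwise Modal Logic Is the Largest\\ Tame Quantitative Modal Logic with Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
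Modal logics with truth values in the unit interval differ in their
connectives, in their modalities, and in the systems they describe.
Gebhart, Schr\"oder and Wild have recently proved uniform interpolation for
one such logic, non-expansive fuzzy modal logic, and have asked for
probabilistic and generic coalgebraic results. We give a generic result
together with a converse. Call an operator \emph{cutwise} if comparing its
value with a threshold requires only a bounded number of threshold tests on
each argument value. For every finitary functor that preserves weak pullbacks
and has unbounded branching, the logic of all cutwise operators has uniform
interpolation. Conversely, if a logic of continuous monotone operators
contains the non-expansive base and the ordinary diamond and has Craig
interpolation, then all its operators are cutwise. Continuity can be weakened
to a dimension condition, \emph{tameness}, which cutwise logic itself
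satisfies. We also show that non-expansive fuzzy modal logic loses
interpolation under every proper extension by monotone non-expansive
connectives, and that no connectives restore it for Pavelka modal logic. On
Markov chains, a weighted version of the logic of \emph{generally} has uniform
interpolation, whereas no continuous extension of the logic of expectation
does.
\end{abstract}

\section{Introduction}

\emph{Quantitative modal logics} evaluate formulae in the unit interval. They
are used to represent vague knowledge~\cite{SP11} and to characterize
behavioural distances on fuzzy~\cite{WSPK18} and probabilistic~\cite{BW05}
systems. Such a logic has \emph{Craig interpolation} if every valid inequality
$\phi\le\psi$ factors through a formula in the common vocabulary. It has
\emph{uniform interpolation} if this formula can be chosen to depend only
on~$\phi$ and that vocabulary. The latter property allows one to forget part
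of a vocabulary without losing information about the rest.

In propositional fuzzy logic, a failure of interpolation can often be
repaired by adding connectives. For instance, \L{}ukasiewicz logic lacks Craig
interpolation but acquires it once division by integers is added~\cite{BV99}.
Much less is known in the presence of modalities. The first positive result
appears to be that of Gebhart, Schr\"oder and Wild~\cite{GSW26}, who establish
uniform interpolation for fuzzy modal logic over the \emph{non-expansive
base}, which consists of constants, minimum, maximum, negation and constant
shifts. They leave open whether the result carries over to probabilistic
logics and, preferably, to coalgebraic logics in general.

We determine how far it extends. Our setting allows arbitrary monotone
connectives and modalities on top of the non-expansive base. An operator is
\emph{cutwise} if, roughly, a threshold judgement on its value depends only on
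boundedly many threshold judgements on each argument value, with thresholds
that move monotonically with the given one (Definition~\ref{def:cutwise}).
A logic is \emph{tame} if fewer than~$N$ formulae never encode the truth
values of an atom at~$N$ successors (Definition~\ref{def:tame}). Every logic
with continuous operators is tame. We write~$\Diamond$ for the ordinary
diamond, which takes the maximum over all successors.

\begin{theorem}[Main theorem]\label{thm:main}
Let $T$ be a finitary set functor that preserves weak pullbacks and has
unbounded branching.
\begin{enumerate}
\item \emph{Cutwise modal logic}, the logic of all cutwise operators for~$T$,
  is tame, contains~$\Diamond$, and has uniform interpolation.
\item Every tame logic for~$T$ that contains~$\Diamond$ and has Craig
  interpolation is a fragment of cutwise modal logic.
\end{enumerate}
Hence a logic containing~$\Diamond$ has a tame extension with Craig
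interpolation iff it has one with uniform interpolation iff all its operators
are cutwise.
\end{theorem}

The reduction to threshold judgements, which is the method of~\cite{GSW26}, is
thus also a necessary condition. Next to~$\Diamond$, a single operator such as
addition, product, G\"odel implication or expectation destroys interpolation,
and no further continuous operators bring it back.

The two halves of the proof also apply to logics that do not
contain~$\Diamond$, with the following results.
\begin{itemize}
\item For every~$T$ as above, the logic of all Sugeno modalities over the
  non-expansive base has uniform interpolation (Theorem~\ref{thm:uniform}).
\item Non-expansive fuzzy modal logic is maximal: no proper extension by
  monotone non-expansive connectives has Craig interpolation. No connectives
  at all restore Craig interpolation for its Pavelka extension
  (Theorem~\ref{thm:fuzzy}).
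\item On Markov chains, the logic of \emph{generally} lacks Craig
  interpolation, but a weighted version of it has uniform interpolation
  (Theorem~\ref{thm:generally}). The logic of expectation has no tame
  extension with uniform interpolation (Theorem~\ref{thm:probably}).
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the coalgebraic setting, and
Section~\ref{sec:cutwise} introduces cutwise operators and tameness. The two
parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:uniform}
and~\ref{sec:maximal}. Section~\ref{sec:instances} treats fuzzy and
probabilistic logics. Proofs omitted from the main text are in the appendix.

\paragraph{Related work.}
The closest work is~\cite{GSW26}. It proceeds by a sequent calculus and obtains
exponential size bounds, which we do not pursue. Our positive results use
bisimulation quantifiers~\cite{Vis96}. Their combination with preservation of
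weak pullbacks is known from two-valued coalgebraic logic~\cite{MSV15,SSP17}.
The additional difficulty here is that one finite formula has to serve all
thresholds. Interpolation has been used to single out two-valued extended
modal languages by ten Cate~\cite{tC05}. Keisler~\cite{Kei24} proves
approximate forms of Craig interpolation for continuous first-order logic; all
our interpolants are exact.

Coalgebraic modalities defined by Sugeno integrals~\cite{Sug74} are studied by
Forster et al.~\cite{FSWKN26} in connection with behavioural distances. The
modality \emph{generally} is due to Schr\"oder and Pattinson~\cite{SP11}; see
also~\cite{GSW25}. Our descriptions of Sugeno modalities and of cutwise
connectives are variants of known characterizations of Sugeno integrals and
Sugeno utility functions~\cite{HMP16,CW11}. The ladders in
Section~\ref{sec:maximal} adapt the order property of stability
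theory~\cite{She90} by letting the threshold vary.

\section{Preliminaries on Quantitative Modal Logic and Interpolation}
\label{sec:prelim}

We put $\I=[0,1]$, $[n]=\{1,\dots,n\}$ and $\clip{y}=\min(1,\max(0,y))$.
Suprema and infima of truth values are taken in~$\I$, so $\sup\emptyset=0$ and
$\inf\emptyset=1$.

\paragraph{System types.}
We fix a finitary set functor~$T$ that preserves weak pullbacks. The latter
means that whenever $Tk(\tau)=Tk'(\tau')$, some element of
$T\{(x,x')\mid k(x)=k'(x')\}$ projects to~$\tau$ and~$\tau'$. Such a functor
preserves injections, binary intersections and preimages. Hence every
$\tau\in TX$ has a \emph{support}, the least finite set $\supp\tau\subseteq X$
with $\tau\in T(\supp\tau)$, and $\supp Tk(\tau)=k[\supp\tau]$. We assume
that~$T$ has \emph{unbounded branching}, i.e.\ that there are supports of
arbitrarily large size. This is not needed for the positive results.

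Examples are the finite powerset functor (Kripke frames), the functor of
finitely supported fuzzy subsets (fuzzy Kripke frames), and the functor of
finitely supported probability distributions (Markov chains). Their products,
composites and labelled variants cover, e.g., metric transition systems and
Markov decision processes.

\paragraph{Operators.}
An $n$-ary \emph{modality}~$\lambda$ assigns a value $\lambda_\tau(f)\in\I$ to
each set~$X$, each $\tau\in TX$ and each $f\colon X\to\I^n$. It is required to
be monotone in~$f$ and \emph{natural}:
$\lambda_{Tk(\tau)}(f)=\lambda_\tau(f\circ k)$. Thus $\lambda_\tau(f)$ depends
only on the finitely many \emph{entries} $f_i(x)$ with $i\in[n]$ and
$x\in\supp\tau$. The \emph{ordinary diamond} is
$\Diamond_\tau(f)=\sup_{x\in\supp\tau}f(x)$.

A \emph{connective} is a monotone map $\I^n\to\I$, and a \emph{hedge} is a
unary connective. Continuity is not assumed. We regard connectives as
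modalities for the identity functor and use the word \emph{operator} for both.
A \emph{section} of an operator is a hedge obtained by fixing~$\tau$ and all
entries but one.

\paragraph{Syntax and semantics.}
A \emph{logic} is given by a set of operators. Its formulae are built from an
infinite set of atoms by these operators and the non-expansive base: constants
from~$\I$, minimum~$\land$, maximum~$\lor$, negation $\neg y=1-y$, and shifts
$S_c(y)=\clip{y+c}$ for $c\in\mathbb R$. We also write $y\oplus c$ for $S_c(y)$
and $y\ominus c$ for $S_{-c}(y)$, and we put $\Box=\neg\Diamond\neg$. As
negation is available, operations that are antitone in some arguments, such as
implications, are covered too. A formula is \emph{modalized} if its outermost
symbol is a modality. A connective is \emph{definable} if it is given by a
propositional formula. A modality is \emph{definable} if it is given by a
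propositional combination of modalities applied to propositional formulae.

A \emph{model}~$M$ consists of a set~$W$ of worlds, a map
$\gamma\colon W\to TW$, and a map $W\to\I$ for each atom. The
\emph{successors} of~$w$ are the elements of $\supp\gamma(w)$. We write
$\phi(w)$ for the value of~$\phi$ at~$w$. Connectives act pointwise, and
$\lambda(\phi_1,\dots,\phi_n)$ has the value
$\lambda_{\gamma(w)}(\vec\phi\,)$ at~$w$, where
$\vec\phi(x)=(\phi_1(x),\dots,\phi_n(x))$.

\paragraph{Interpolation.}
We write $\models\phi\le\psi$ if $\phi(w)\le\psi(w)$ in all models and worlds,
and $\voc(\phi)$ for the set of atoms in~$\phi$. A logic has \emph{Craig
interpolation} if whenever $\models\phi\le\psi$, there is~$\chi$ with
$\voc(\chi)\subseteq\voc(\phi)\cap\voc(\psi)$ and $\models\phi\le\chi\le\psi$.
It has \emph{uniform interpolation} if for every~$\phi$ and every atom~$p$
there is~$\chi$ such that
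\begin{enumerate}
\item $\voc(\chi)\subseteq\voc(\phi)\setminus\{p\}$ and $\models\phi\le\chi$;
\item $\models\phi\le\psi$ implies $\models\chi\le\psi$ for every
  $p$-free~$\psi$.
\end{enumerate}
Eliminating atoms one by one shows that uniform interpolation implies Craig
interpolation.

\section{Cutwise Modal Logic}\label{sec:cutwise}

A \emph{cut} is an upward closed subset of~$\I$. Membership in a cut is thus a
strict or non-strict threshold judgement.

\begin{defn}\label{def:cutwise}
An operator~$\lambda$ is \emph{cutwise} if there is a finite set~$H$ of
hedges, called a \emph{witness}, with the following property. For every
cut~$U$ and all $\tau,f,f'$, if $\lambda_\tau(f)\in U$ and
\[
  u(f_i(x))\in U\ \Longrightarrow\ u(f'_i(x))\in U
  \qquad\text{for all $u\in H$, $i\in[n]$, $x\in\supp\tau$,}
\]
then $\lambda_\tau(f')\in U$. \emph{Cutwise modal logic} is the logic of all
cutwise connectives and modalities.
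\end{defn}

\begin{example}\label{ex:sugeno}
A \emph{capacity}~$c$ is defined like a modality, except that its arguments
are $\{0,1\}$-valued. Write $[f\in U]$ for the entrywise characteristic
function of membership in~$U$. The \emph{Sugeno modality} of~$c$ is
$\langle c\rangle_\tau(f)=\sup_{t\in\I}\min(t,c_\tau([f\ge t]))$. Since
supports are finite,
\begin{equation}\label{eq:sugeno}
  \langle c\rangle_\tau(f)\in U\iff c_\tau([f\in U])\in U
  \qquad\text{for every cut~$U$.}
\end{equation}
So $\langle c\rangle$ has the witness~$\{\id\}$. Conversely, suppose
that~$\lambda$ has this witness. For $t>0$ we then have $\lambda_\tau(f)\ge t$
iff $\lambda_\tau([f\ge t])\ge t$, so~$\lambda$ is the Sugeno modality of its
restriction to $\{0,1\}$-valued arguments.

Sugeno modalities are non-expansive in~$f$ for the maximum norm. They
include~$\Diamond$, the fuzzy diamond of~\cite{GSW26}, and \emph{generally}
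(Section~\ref{sec:instances}).
\end{example}

\begin{example}\label{ex:non}
Let~$\lambda$ have the witness~$H$, and fix~$t$. For a section~$g$
of~$\lambda$, the truth of $g(y)>t$ depends only on the set
$\{u\in H\mid u(y)>t\}$. Hence only finitely many sets $\{y\mid g(y)>t\}$ occur
as~$g$ varies. Taking $t=\frac12$ shows that truncated addition, product, the
arithmetic mean, G\"odel implication (with its first argument negated) and
expectation are not cutwise.
\end{example}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Let $\lambda,\lambda'$ have witnesses $H,H'$, and let~$v$ be a hedge.
  Then $\lambda\land\lambda'$ has the witness $H\cup H'$, the operator
  $v\circ\lambda$ has the witness $\{v\circ u\mid u\in H\}$, and the
  \emph{dual} $\neg\lambda\neg$ has the witness $\{\neg u\neg\mid u\in H\}$.
\item Let~$H$ be a finite set of hedges. Suppose that whenever
  $\lambda_\tau(f)>t>\lambda_\tau(f')$, we have
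  $u(f_i(x))\ge t\ge u(f'_i(x))$ for some $u\in H$, $i\in[n]$ and
  $x\in\supp\tau$. Then~$H$ is a witness for~$\lambda$.
\item A connective is cutwise iff it is a finite combination, by $\land$
  and~$\lor$, of constants and hedges applied to single arguments.
\end{enumerate}
\end{lemma}

Discontinuous modalities may pack the truth values at many successors into a
single real number. Tameness excludes this. A \emph{star} is a model
consisting of a \emph{centre} and $N\ge1$ further worlds, the \emph{leaves},
which are exactly the successors of the centre. A leaf has no successor other
than, possibly, itself. Since $T1\neq\emptyset$ and~$T$ has unbounded
branching, there are stars with arbitrarily many leaves.

\begin{defn}\label{def:tame}
A logic is \emph{tame} if the following holds for every star with leaves
$1,\dots,N$, every set~$\Theta$ of fewer than~$N$ modalized formulae, every
atom~$q$, and all non-degenerate intervals $Q_1,\dots,Q_N\subseteq\I$. There
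are two distinct choices of $(q(1),\dots,q(N))\in\prod_jQ_j$ that, with all
other atoms left unchanged, give each member of~$\Theta$ the same value at the
centre.
\end{defn}

\begin{lemma}\label{lem:tame}
A logic is tame if all its operators are continuous in their entries for each
fixed~$\tau$. It is also tame if all its modalities are cutwise, even if
arbitrary maps $\I^n\to\I$ are admitted as connectives.
\end{lemma}
\begin{proof}
In the first case, the values of~$\Theta$ form a continuous map from an
$N$-dimensional box to $\mathbb R^{|\Theta|}$. By invariance of domain it is
not injective.

In the second case, let each $q(j)$ range over~$m$ points of~$Q_j$. The value
of a formula at leaf~$j$ depends only on~$q(j)$. For fixed~$\tau$, a cutwise
modality is a cutwise connective in its entries. By Lemma~\ref{lem:basic}(3),
its value is therefore one of finitely many constants or hedged entries. So
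each member of~$\Theta$ takes $O(m)$ values at the centre. For large~$m$, the
number $O(m^{|\Theta|})$ of joint values is less than~$m^N$.
\end{proof}

\section{Uniform Interpolation}\label{sec:uniform}

When an atom is forgotten, the tuple of argument values at a successor~$x$ is
replaced by a set~$Y(x)$ of possible tuples. Moreover,~$x$ may be split into
several copies that realize different tuples. We first show that the best
value of a cutwise modality obtainable in this way is computed by another
cutwise modality from finitely many numbers per successor.

Let~$\lambda$ be an $n$-ary modality with witness~$H$. For a family
$Y=(Y(x))_{x\in X}$ of non-empty subsets of~$\I^n$ and $\tau\in TX$, put
\[
  E_Y=\{(x,y)\mid x\in X,\ y\in Y(x)\},\qquad
  \lambda_\tau[Y]=\sup\{\lambda_\rho(\pr_2)\mid\rho\in TE_Y,\ T\pr_1(\rho)=\tau\}.
\]
We say that such a~$\rho$ lies \emph{over}~$\tau$. For non-empty
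$J\subseteq[n]\times H$, put
\[
  u_J(y)=\min_{(i,u)\in J}u(y_i),\qquad F^Y_J(x)=\sup_{y\in Y(x)}u_J(y).
\]

\begin{defn}
A \emph{projection} of $(\lambda,H)$ is a modality~$\Lambda$, with one argument
for each non-empty $J\subseteq[n]\times H$, such that
$\Lambda_\tau(F^Y)=\lambda_\tau[Y]$ for all $\tau$ and~$Y$.
\end{defn}

A witness remains a witness if we redefine $u(0)=0$ for each of its members,
because $u(y)\in U$ and $u(y')\notin U$ imply $y>0$.

\begin{lemma}\label{lem:projection}
Let~$H$ be a witness for~$\lambda$ with $u(0)=0$ for all $u\in H$. Then
$(\lambda,H)$ has a cutwise projection with witness $\{v/u\mid u,v\in H\}$,
where $(v/u)(s)=\sup\{v(z)\mid u(z)\le s\}$.
\end{lemma}
\begin{proof}
For a tuple $s=(s_J)_J$ of truth values, let
\[
  Z(s)=\{y\in\I^n\mid u_J(y)\le s_J\text{ for all }J\}.
\]
This set contains the zero tuple. Define $\Lambda_\tau(F)=\lambda_\tau[Z\circ F]$.
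Then~$\Lambda$ is monotone because~$Z$ is. For any map~$k$ and family~$Y$, the
set $E_{Y\circ k}$ is a pullback of~$k$ and $\pr_1\colon E_Y\to X$. Preservation
of weak pullbacks therefore gives $\lambda_\tau[Y\circ k]=\lambda_{Tk(\tau)}[Y]$,
so~$\Lambda$ is natural.

\emph{$\Lambda$ is a projection.} We have $Y(x)\subseteq Z(F^Y(x))$ and hence
$\lambda_\tau[Y]\le\Lambda_\tau(F^Y)$. Conversely, let
$0\le t<\Lambda_\tau(F^Y)$, and pick $\rho\in TE_{Z\circ F^Y}$ over~$\tau$ with
$\lambda_\rho(\pr_2)>t$. For $(x,y)\in\supp\rho$, let
$J=\{(i,u)\mid u(y_i)>t\}$. If $J\ne\emptyset$, then $F^Y_J(x)\ge u_J(y)>t$. So
in any case there is $y'\in Y(x)$ with $u(y'_i)>t$ for all $(i,u)\in J$.
Let $\rho'\in TE_Y$ be the image of~$\rho$ under $(x,y)\mapsto(x,y')$. It lies
over~$\tau$, and $\lambda_{\rho'}(\pr_2)>t$ by naturality and the witness
property for the cut $(t,1]$. Thus $\lambda_\tau[Y]>t$.

\emph{$\Lambda$ is cutwise.} We apply Lemma~\ref{lem:basic}(2). Let
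$\Lambda_\tau(F)>t>\Lambda_\tau(F')$, and pick $\rho\in TE_{Z\circ F}$
over~$\tau$ with $\lambda_\rho(\pr_2)>t$. For each $(x,y)\in\supp\rho$ we
lower~$y$ to a tuple $y'\in Z(F'(x))$, as follows. For each~$J$, choose
$(i,u)\in J$ with $u(y_i)=u_J(y)$. Choose $z\in\I$ with $u(z)\le F'_J(x)$ such
that
\begin{equation}\label{eq:choice}
  (v/u)(F'_J(x))>t\ \Longrightarrow\ v(z)>t\qquad\text{for all }v\in H.
\end{equation}
This is possible because $u(0)=0$ and~$H$ is a finite set of monotone maps.
Let~$y'_i$ be the minimum of~$y_i$ and all the numbers~$z$ chosen together with
the index~$i$. Then indeed $y'\in Z(F'(x))$.

The image~$\rho'$ of~$\rho$ under $(x,y)\mapsto(x,y')$ satisfies
$\lambda_{\rho'}(\pr_2)\le\Lambda_\tau(F')<t$. As~$H$ is a witness, there are
$(x,y)\in\supp\rho$, $i$ and $v\in H$ with $v(y_i)>t\ge v(y'_i)$. In
particular $x\in\supp\tau$ and $y'_i\ne y_i$, so~$y'_i$ is the number~$z$ chosen
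for some~$J$ and $(i,u)\in J$. From $u(y_i)=u_J(y)\le F_J(x)$
and~\eqref{eq:choice} we obtain
\[
  (v/u)(F_J(x))\ \ge\ v(y_i)\ >\ t\ \ge\ (v/u)(F'_J(x)).\qedhere
\]
\end{proof}

We state the elimination of atoms as a criterion, so that it applies to
fragments as well.

\begin{proposition}\label{prop:criterion}
A logic has uniform interpolation if it satisfies the following conditions.
\begin{enumerate}
\item Every formula is equivalent, without new atoms or greater modal depth,
  to a combination by $\land$ and~$\lor$ of modalized formulae and of
  propositional formulae with at most one atom.
\item Every finite conjunction~$\lambda$ of modalities of the logic, on
  separate arguments, has a witness~$H$ of definable hedges such that
  $(\lambda,H)$ has a definable projection.
\end{enumerate}
\end{proposition}
\begin{proof}
A \emph{$p$-variant} of $(M,w)$ is a pointed model $(M',w')$ with a map
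$h\colon W'\to W$ that sends~$w'$ to~$w$, satisfies
$\gamma\circ h=Th\circ\gamma'$, and preserves all atoms other than~$p$. By
naturality,~$h$ preserves all $p$-free formulae. Let $(\exists p.\,\phi)(w)$ be
the supremum of $\phi(w')$ over all $p$-variants of $(M,w)$. This function lies
above~$\phi$ and below every $p$-free~$\psi$ with $\models\phi\le\psi$. It
therefore suffices to define it by a formula over
$\voc(\phi)\setminus\{p\}$. We do so by induction on modal depth.

Since $\exists p$ distributes over~$\lor$, condition~(1) lets us assume that
\[
  \phi=\xi(p)\land\theta\land\lambda(\vec\phi\,).
\]
Here~$\xi$ is propositional in~$p$ alone,~$\theta$ is propositional and
$p$-free, and~$\lambda$ is a conjunction of modalities. If there are none,
then~$\lambda$ is the nullary modality~$1$, which is its own projection. Given
a model~$M$, let $Y(x)$ be the set of values of~$\vec\phi$ at $p$-variants of
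$(M,x)$. We claim that
\begin{equation}\label{eq:split}
  (\exists p.\,\phi)(w)=\sup_{a\in\I}\xi(a)\ \land\ \theta(w)\ \land\ \lambda_{\gamma(w)}[Y].
\end{equation}

For `$\le$', let $(M',w')$ be a $p$-variant via~$h$. The map
$\langle h,\vec\phi\,\rangle\colon W'\to E_Y$ sends $\gamma'(w')$ to
some~$\rho$ over~$\gamma(w)$, and $\lambda_\rho(\pr_2)$ is the value of
$\lambda(\vec\phi\,)$ at~$w'$.

For `$\ge$', let $a\in\I$, and let $\rho\in TE_Y$ lie over~$\gamma(w)$. For each
$e=(x,y)\in\supp\rho$, choose a $p$-variant $(M_e,w_e)$ of $(M,x)$ with
$\vec\phi(w_e)=y$. Add a new world~$w'$ to the disjoint union of the~$M_e$, and
let $\gamma'(w')$ be the image of~$\rho$ under $e\mapsto w_e$. At~$w'$, give~$p$
the value~$a$ and the other atoms their values at~$w$. Since~$\rho$ lies
over~$\gamma(w)$, this is a $p$-variant of $(M,w)$, and
$\phi(w')=\xi(a)\land\theta(w)\land\lambda_\rho(\pr_2)$. This
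proves~\eqref{eq:split}.

Now take $H$ and a projection~$\Lambda$ as in condition~(2). The function
$F^Y_J$ equals $\exists p.\,u_J(\vec\phi\,)$, which by induction is defined by a
formula~$\chi_J$. By~\eqref{eq:split}, $\exists p.\,\phi$ is defined by the
conjunction of the constant $\sup_a\xi(a)$, the formula~$\theta$, and
$\Lambda((\chi_J)_J)$.
\end{proof}

\begin{theorem}[Uniform interpolation]\label{thm:uniform}
Cutwise modal logic has uniform interpolation. So does the logic of all Sugeno
modalities over the non-expansive base.
\end{theorem}
\begin{proof}
In cutwise modal logic, expand all connectives by Lemma~\ref{lem:basic}(3).
Hedges commute with $\land$ and~$\lor$, so hedges and negations can be pushed
inwards until they meet an atom, a constant or a modality. At a modality they
are absorbed by Lemma~\ref{lem:basic}(1). This gives condition~(1) of
Proposition~\ref{prop:criterion}, and Lemma~\ref{lem:projection} gives
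condition~(2).

Sugeno modalities are those with witness~$\{\id\}$, so they are closed under
duals and conjunctions. By~\eqref{eq:sugeno}, we have
$u(\langle c\rangle_\tau(f))=\langle u\circ c\rangle_\tau(u\circ f)$ for every
hedge~$u$, in particular for every shift. This gives condition~(1). Since
$\id/\id=\id$, the projection from Lemma~\ref{lem:projection} is again a Sugeno
modality.
\end{proof}

Together with Example~\ref{ex:sugeno} and Lemma~\ref{lem:tame}, this proves
Theorem~\ref{thm:main}(1).

\section{Maximality}\label{sec:maximal}

We turn to the converse. From an operator that is not cutwise we first extract
a combinatorial pattern. We then construct a valid inequality whose
interpolants would have to recover arbitrarily many truth values.

\begin{defn}
A \emph{ladder} of length~$m$ for an operator is a sequence
$(g_j,y_j,t_j)_{j\in[m]}$ of sections~$g_j$ and numbers $y_j,t_j\in\I$ such that
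$t_1<\dots<t_m$ and, for all $j,l\in[m]$,
\[
  g_l(y_j)>t_l\iff j\le l.
\]
\end{defn}

We use Dilworth's theorem in its original form~\cite{Dil50}: a partially
ordered set, finite or infinite, in which every antichain has at most~$m$
elements is a union of~$m$ chains.

\begin{lemma}\label{lem:ladder}
An operator whose ladders have bounded length is cutwise.
\end{lemma}
\begin{proof}
Let~$P$ be the set of pairs $(U,t)$ such that $t\in\I$ and
$\emptyset\ne U=\{y\mid g(y)>t\}$ for some section~$g$. Put
$(U,t)\preceq(U',t')$ iff $U\supseteq U'$ and $t\le t'$. Cuts are linearly
ordered by inclusion, so a finite antichain can be listed with
$t_1<\dots<t_m$ and $U_1\subsetneq\dots\subsetneq U_m$. Choosing
$y_j\in U_j\setminus U_{j-1}$, where $U_0=\emptyset$, turns it into a ladder.
Hence~$P$ is a union of finitely many chains.

For each of these chains~$C$, define the hedge
\[
  u_C(y)=\sup\{t\mid(U,t)\in C,\ y\in U\}.
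\]
Let $(U,t)\in C$. If $y\in U$, then $u_C(y)\ge t$. If $y\notin U$, then every
$(U',t')\in C$ with $y\in U'$ has $U'\supsetneq U$ and thus $t'\le t$, so
$u_C(y)\le t$.

Now suppose that $\lambda_\tau(f)>t>\lambda_\tau(f')$, and change the entries
of~$f$ into those of~$f'$ one at a time. Some step yields a section~$g$ with
$g(f_i(x))>t\ge g(f'_i(x))$. If~$C$ is a chain containing
$(\{y\mid g(y)>t\},t)$, then $u_C(f_i(x))\ge t\ge u_C(f'_i(x))$. By
Lemma~\ref{lem:basic}(2), the hedges~$u_C$ form a witness.
\end{proof}

For $a,b\in[0,\frac23]$, consider the following formulae. Those on the left do
not contain~$r$, and those on the right do not contain~$p$.
\begin{align*}
  \phi_1&=q_1\land(p\ominus\tfrac23) &
  \psi_1&=q_1\land r\land\tfrac13\\
  \phi_2&=(q_2\land\tfrac13)\lor(\neg p\ominus\tfrac23) &
  \psi_2&=q_2\land\neg r\land\tfrac13\\
  \alpha&=(\Diamond\phi_1)\oplus a & \alpha'&=(\Diamond\psi_1)\oplus a\\
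  \beta&=(\Box\phi_2)\oplus b & \beta'&=(\Diamond\psi_2)\oplus b
\end{align*}
The formulae $\phi_1,\phi_2,\psi_1,\psi_2$ take values in $[0,\frac13]$.

\begin{lemma}\label{lem:alternative}
At every world, $\alpha\le\alpha'$ or $\beta\le\beta'$.
\end{lemma}
\begin{proof}
If $\alpha>\alpha'$, then $\phi_1(x)>\psi_1(x)$ at some successor~$x$. This
forces $p(x)>\frac23$ and $r(x)<\frac13$. Hence
$\phi_2(x)=q_2(x)\land\frac13=\psi_2(x)$, and so $\Box\phi_2\le\Diamond\psi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that an $n$-ary operator~$\lambda$ of the logic is not cutwise. By
Lemma~\ref{lem:ladder}, it has arbitrarily long ladders, and subsequences of
ladders are ladders. By the pigeonhole principle, we can therefore fix
$i\in[n]$ and $a,b\in\{0,\frac13,\frac23\}$ for which there are arbitrarily long
ladders with all sections varying an entry of the $i$-th argument, all $y_j$ in
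$[a,a+\frac13]$, and all $t_j$ in $[b,b+\frac13]$.

\emph{A valid inequality.} Let $d,e_1,\dots,e_n$ be new atoms. If~$\lambda$ is a
connective, let $\lambda\{\eta\}$ be $\lambda(e_1,\dots,e_n)$ with~$e_i$ replaced
by~$\eta$, and put
\[
  \phi=\lambda\{\alpha\}\land\beta,\qquad\psi=\lambda\{\alpha'\}\lor\beta'.
\]
If~$\lambda$ is a modality, let $\lambda\{\eta\}$ be $\lambda(e_1,\dots,e_n)$
with~$e_i$ replaced by $e_i\lor(d\land\eta)$, and put
\[
  \phi=\lambda\{\alpha\}\land\Box\beta,\qquad\psi=\lambda\{\alpha'\}\lor\Diamond\beta'.
\]
In both cases $\models\phi\le\psi$. For a connective, this is immediate from
Lemma~\ref{lem:alternative} and monotonicity. For a modality, either
$\alpha\le\alpha'$ at all successors, so that
$\lambda\{\alpha\}\le\lambda\{\alpha'\}$, or $\beta\le\beta'$ at some successor,
so that $\Box\beta\le\Diamond\beta'$. Let~$\chi$ be a Craig interpolant. It
contains neither~$p$ nor~$r$. Let~$\Theta$ be the set of its modalized
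subformulae.

\emph{A family of models.} Take a star with centre~$z$ and leaves $1,\dots,N$,
where $N>|\Theta|$, and a ladder as above of length $N+1$. The intervals
\[
  Q_j=\bigl(t_j,\ \min(t_{j+1},g_j(y_j))\bigr)\qquad(j\in[N])
\]
are non-degenerate. For $s\in\prod_jQ_j$ and $l\in[N]$ we define a model
$M_{s,l}$ with root~$w$. At the leaves, put $q_1(j)=y_j-a$ and $q_2(j)=s_j-b$.
The rest of the model depends only on~$l$, and unspecified atoms have value~$0$.
\begin{itemize}
\item If~$\lambda$ is a connective, let $w=z$, and give the atoms~$e_k$ with
  $k\ne i$ the values at~$z$ that define the section~$g_l$.
\item If~$\lambda$ is a modality, let~$g_l$ arise from $\tau$ and~$f$ by varying
  the entry $f_i(x_0)$. Let~$w$ be a new world with $\gamma(w)=\tau$, where~$x_0$
  is identified with~$z$. The other elements of $\supp\tau$ become new
  \emph{side worlds}, with no successors other than possibly themselves. Put
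  $e_k(x)=f_k(x)$ for $x\in\supp\tau$, except that $e_i(z)=0$, and put $d(z)=1$.
\end{itemize}
In both cases, $\lambda\{\eta\}$ has the value $g_l(\eta(z))$ at~$w$. We claim
that
\begin{equation}\label{eq:read}
  \chi(w)=s_l\quad\text{in }M_{s,l}.
\end{equation}
To prove this, we may choose~$p$ and~$r$ freely.

Put $p=1$ at leaf~$l$ and $p=0$ elsewhere. Then $\alpha(z)=y_l$ and
$\beta(z)=s_l$, while $\beta\ge b+\frac13\ge s_l$ at side worlds. So
$\chi(w)\ge\phi(w)=\min(g_l(y_l),s_l)=s_l$.

Put $r=0$ at the leaves $j\le l$ and $r=1$ elsewhere. Then
$\beta'(z)=\max_{j\le l}s_j=s_l$, while $\beta'=b$ at side worlds. Moreover,
$\alpha'(z)$ is either~$a$ or some~$y_j$ with $j>l$. Since $a\le y_{N+1}$, in
both cases $g_l(\alpha'(z))\le t_l<s_l$. So $\chi(w)\le\psi(w)=s_l$, which
proves~\eqref{eq:read}.

\emph{The contradiction.} The values of~$\Theta$ at~$z$ depend only on the
leaves, and hence on~$s$ but not on~$l$. By tameness, they agree for some
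$s\ne s'$. Choose~$l$ with $s_l\ne s'_l$. Every subformula of~$\chi$ then has
the same value in $M_{s,l}$ and $M_{s',l}$ at~$z$ and at the side worlds, and
therefore also at~$w$. This contradicts~\eqref{eq:read}.
\end{proof}

\section{Fuzzy and Probabilistic Modal Logics}\label{sec:instances}

\paragraph{Fuzzy Kripke models.}
Non-expansive fuzzy modal logic~\cite{WSPK18,GSW26} is interpreted over fuzzy
relations $R\colon W\times W\to\I$, which need not be finitely branching. Its
only operator beyond the non-expansive base is the fuzzy diamond
\[
  (\blacklozenge\phi)(w)=\sup_{x}\min(R(w,x),\phi(x)).
\]
For connectives, $\blacklozenge$ can take the place of~$\Diamond$ in
Section~\ref{sec:maximal}. The edge weights then yield an even stronger
restriction. Call a connective \emph{non-expansive} if it is $1$-Lipschitz for
the maximum norm.

\begin{theorem}\label{thm:fuzzy}
Let~$L$ extend non-expansive fuzzy modal logic by a set of arbitrary maps
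$\I^n\to\I$ as propositional operations, and suppose that~$L$ has Craig
interpolation.
\begin{enumerate}
\item Every monotone connective definable in~$L$ is cutwise. In particular,~$L$
  defines neither truncated addition, nor product, nor G\"odel implication.
\item If all the added maps are monotone and non-expansive, then they are
  already definable from the non-expansive base.
\end{enumerate}
\end{theorem}

Together with~\cite{GSW26}, this shows that among the bases obtained from the
non-expansive base by adding monotone non-expansive connectives, exactly one
yields interpolation.

\paragraph{Markov chains.}
Let~$T$ now be the distribution functor. Two standard modalities are
expectation, $\E_\mu(f)=\sum_x\mu(x)f(x)$, and \emph{generally},
$\G_\mu(f)=\sup_t\min(t,\mu(f\ge t))$. Over the non-expansive base, they
characterize the Kantorovich behavioural distance~\cite{BW05} and the
$\varepsilon$-bisimulation distance of~\cite{DLT08}, respectively
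(see~\cite{FSWKN26,GSW25} for the latter). They behave quite differently with
respect to interpolation.

\begin{defn}
For $a_1,\dots,a_n\ge0$ with $\sum_ia_i\le1$ and $b\in\mathbb R$, the
\emph{weighted generally} modality $\G^{a,b}$ is the Sugeno modality of the
capacity $c_\mu(A_1,\dots,A_n)=\clip{b+\sum_ia_i\mu(A_i)}$. Thus, for $0\le t<1$,
\begin{equation}\label{eq:G}
  \G^{a,b}_\mu(f)>t\iff b+\textstyle\sum_ia_i\,\mu(f_i>t)>t.
\end{equation}
\end{defn}

\begin{theorem}\label{thm:generally}
The logic of~$\G$ does not have Craig interpolation. The logic of all weighted
generally modalities has uniform interpolation. If a formula has rational
parameters, then a uniform interpolant with rational parameters can be computed
from it.
\end{theorem}

\begin{remark}
The weighted modalities remain non-expansive for $\varepsilon$-bisimulation.
Indeed, let~$R$ be a relation such that $\nu(R[A])\ge\mu(A)-\varepsilon$ for
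all~$A$, and let $f'_i(x')\ge f_i(x)-\varepsilon$ whenever $x\mathrel Rx'$.
Then~\eqref{eq:G} and $\sum_ia_i\le1$ give
$\G^{a,b}_\nu(f')\ge\G^{a,b}_\mu(f)-\varepsilon$.
\end{remark}

For expectation there is no such repair, even in the absence of~$\Diamond$.

\begin{theorem}\label{thm:probably}
No tame logic for Markov chains that contains~$\E$ has uniform interpolation.
This applies in particular to the logic of~$\E$ and to all its extensions by
continuous connectives and modalities.
\end{theorem}

\section{Conclusions}

For a wide class of system types, we have identified the largest tame logic
that contains the ordinary diamond and has Craig interpolation, and we have
shown that it has uniform interpolation. The same methods show that the
propositional base of non-expansive fuzzy modal logic cannot be enlarged by
monotone non-expansive connectives, and they settle uniform interpolation for
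the logics of expectation and of \emph{generally}.

Our generic results concern finitely branching systems and monotone operators.
We do not know whether a logic of continuous cutwise operators always has a
\emph{continuous} extension with interpolation, since our constructions may
introduce discontinuous hedges. For Sugeno modalities,
Theorem~\ref{thm:uniform} provides such an extension. It also remains open
whether, on Markov chains, uniform interpolation forces all continuous
modalities to be cutwise in the absence of~$\Diamond$.

\appendix
\section{Appendix: Remaining Proofs}

\subsection*{Details for Section~\ref{sec:cutwise}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) A minimum lies in a cut iff both its arguments do. For $v\circ\lambda$ and a
cut~$U$, apply the definition to the cut $v^{-1}[U]$. For the dual, apply it to
the cut $\{y\mid 1-y\notin U\}$ and the pair $1-f'$, $1-f$.

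(2) Let $\lambda_\tau(f)\in U$ and $\lambda_\tau(f')\notin U$, and put
$s=\inf U$. If $s\in U$, then $\lambda_\tau(f')<s\le\lambda_\tau(f)$, and we
apply the hypothesis with $t\uparrow s$. One of the finitely many triples
$(u,i,x)$ serves for~$t$ arbitrarily close to~$s$, so
$u(f_i(x))\ge s>u(f'_i(x))$. If $s\notin U$, then
$\lambda_\tau(f')\le s<\lambda_\tau(f)$, and $t\downarrow s$ similarly gives
$u(f_i(x))>s\ge u(f'_i(x))$. In both cases $u(f_i(x))\in U$ and
$u(f'_i(x))\notin U$.

(3) The hedges occurring in such a combination form a witness. Conversely, let
the connective~$f$ have the witness~$H$. For $J\subseteq[n]\times H$, put
$u_J(y)=\min_{(i,u)\in J}u(y_i)$, with $u_\emptyset=1$, and define the hedge
$w_J(s)=\inf\{f(y')\mid u_J(y')\ge s\}$. Clearly $w_J(u_J(y))\le f(y)$.
Given~$y$, let $J=\{(i,u)\mid u(y_i)\ge f(y)\}$. By the witness property for the
cut $[f(y),1]$, every~$y'$ with $u_J(y')\ge u_J(y)$ satisfies $f(y')\ge f(y)$.
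Hence $f=\max_Jw_J\circ u_J$. Finally, $w_\emptyset\circ u_\emptyset$ is
constant, and $w_J(u_J(y))=\min_{(i,u)\in J}w_J(u(y_i))$ for $J\ne\emptyset$.
\end{proof}

\subsection*{Details for Section~\ref{sec:instances}}

\begin{proof}[Proof of Theorem~\ref{thm:fuzzy}(1)]
Put $\blacksquare=\neg\blacklozenge\neg$. Keep $\phi_1,\phi_2,\psi_1,\psi_2$ from
Section~\ref{sec:maximal}, and redefine
\begin{align*}
  \alpha&=S_{a-2/3}\,\blacklozenge(\phi_1\oplus\tfrac23) &
  \alpha'&=S_{a-2/3}\,\blacklozenge(\psi_1\oplus\tfrac23)\\
  \beta&=S_{b-1/3}\,\blacksquare(\phi_2\oplus\tfrac13) &
  \beta'&=S_{b-1/3}\,\blacklozenge(\psi_2\oplus\tfrac13).
\end{align*}
If $\alpha(w)>\alpha'(w)$, then some~$x$ satisfies
\[
  \min(R(w,x),\phi_1(x)+\tfrac23)>\min(R(w,x),\psi_1(x)+\tfrac23).
\]
So $R(w,x)>\frac23$ and $\phi_1(x)>\psi_1(x)$, whence $\phi_2(x)=\psi_2(x)$ as
before. The number $\phi_2(x)+\frac13$ lies between $1-R(w,x)$ and $R(w,x)$. It
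is therefore at least $\blacksquare(\phi_2\oplus\frac13)$ and at most
$\blacklozenge(\psi_2\oplus\frac13)$ at~$w$. Thus Lemma~\ref{lem:alternative}
remains true, in all fuzzy Kripke models.

At the centre of a star with edge weights $R_j\ge\frac23$, the formulae $\beta$
and~$\beta'$ have their previous values, and
\begin{equation}\label{eq:weights}
  \alpha=a+\max_j\min(R_j-\tfrac23,\phi_1(j)),\qquad
  \alpha'=a+\max_j\min(R_j-\tfrac23,\psi_1(j)).
\end{equation}
If all weights are~$1$, these too are the previous values. Moreover,~$L$ is
tame by Lemma~\ref{lem:tame}. So the proof of Theorem~\ref{thm:main}(2), run on
stars with weights~$1$, applies to every definable monotone connective. The
last claim follows by Example~\ref{ex:non}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fuzzy}(2)]
All maps defined by propositional formulae of~$L$ are now non-expansive.
Let~$f$ be a definable monotone connective of arity~$n$.

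\medskip\noindent
\emph{Step 1. There is a finite set~$D_f$ of definable unary maps, not
necessarily monotone, such that for every section~$g$ of~$f$ and every
$t\in(g(0),g(1))$, some $\theta\in D_f$ satisfies $g(\theta(t))=t$.}

For $i\in[n]$ and $a,b\in\{0,\frac16,\frac13,\frac12,\frac23\}$, choose a Craig
interpolant~$\chi$ of
\[
  \models f\{\alpha\}\land\beta\le f\{\alpha'\}\lor\beta',
\]
with $\alpha,\alpha',\beta,\beta'$ as in part~(1). Consider a world without
successors where $q_1=1$, $q_2=s\ominus b$, and all other atoms are~$0$. For each
subformula $\blacklozenge\eta$ of~$\chi$, the value of~$\eta$ at this world is a
definable function~$\hat\eta(s)$. Let~$D_f$ consist of all the maps
$S_{a-2/3}\circ\hat\eta$.

All but countably many $t\in(g(0),g(1))$ have a unique preimage~$y$ under~$g$.
By continuity and finiteness of~$D_f$, it suffices to treat these. Let~$i$ be the
argument varied by~$g$, and choose $a,b$ with $a<y<a+\frac13$ and
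$b<t<b+\frac13$. Put $R=y-a+\frac23$. For small $\varepsilon>0$, take a star
with two leaves $+$ and~$-$ that have no successors, edge weights
$R\pm\varepsilon$, and $q_1=1$. Let the atoms~$e_k$ at the centre define~$g$. We
compare two valuations of~$q_2$.
\begin{itemize}
\item Let $q_2(\pm)=t-b\pm\varepsilon$. With $p(+)=1$ and $p(-)=0$,
  equation~\eqref{eq:weights} gives
  $\chi\ge\min(g(y+\varepsilon),t+\varepsilon)>t$ at the centre.
\item Let $q_2(\pm)=t-b\mp\varepsilon$. With $r(+)=0$ and $r(-)=1$, it gives
  $\chi\le\max(g(y-\varepsilon),t-\varepsilon)<t$.
\end{itemize}
Suppose that $\hat\eta(t)\ne R$ for all~$\eta$. For small~$\varepsilon$, each
$\blacklozenge\eta$ then has the same value at the centre under both valuations.
This value is $R+\varepsilon$ if $\hat\eta(t)>R$, and
$\max(\hat\eta(t+\varepsilon),\hat\eta(t-\varepsilon))$ if $\hat\eta(t)<R$.
So~$\chi$ has the same value under both, a contradiction. Hence
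$S_{a-2/3}(\hat\eta(t))=y$ for some~$\eta$.

\medskip\noindent
\emph{Step 2. There is a finite set $C\subseteq\mathbb R$ such that for every
section~$g$ of~$f$, the points~$t$ with $t+c\in\I$ and $g(t+c)=t$ for some
$c\in C$ are dense in $(g(0),g(1))$.}

Let $\theta\in D_f$. Pushing negations inwards by means of dual connectives, we
write $\theta(t)=\theta^\circ(t,1-t)$ with~$\theta^\circ$ definable and monotone.
For $\zeta\in D_{\theta^\circ}$, the map~$\theta$ is an isometry on
$\{t\mid\zeta(\theta(t))=t\}$, because $\theta$ and~$\zeta$ are non-expansive.
On this set it therefore agrees with a translation or a reflection. So there is
at most one~$c$ such that $\theta(t)=t+c$ for infinitely many~$t$ in this set.
Let~$C$ collect these numbers~$c$ for all pairs $(\theta,\zeta)$.

Fix~$g$, and put $Z_\theta=\{t\mid g(\theta(t))=t\}$. On~$Z_\theta$, the
map~$\theta$ is an increasing isometry, say $\theta(t)=t+c$. Let $t\in(0,1)$ be an
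interior point of~$Z_\theta$, and consider the section
$h=\theta^\circ(\cdot,1-t)$. For small $\delta>0$,
\[
  h(t-\delta)\le\theta(t-\delta)<\theta(t)<\theta(t+\delta)\le h(t+\delta).
\]
So $h(0)<\theta(t)<h(1)$, and~$t$ is the only preimage of~$\theta(t)$ under~$h$.
Step~1 for~$\theta^\circ$ yields $\zeta\in D_{\theta^\circ}$ with
$\zeta(\theta(t))=t$. One such~$\zeta$ serves infinitely many~$t$, so $c\in C$
whenever~$Z_\theta$ has non-empty interior. By Step~1, the finitely many closed
sets~$Z_\theta$ cover $(g(0),g(1))$, so their interiors together are dense in it.

\medskip\noindent
\emph{Step 3. The connective~$f$ is definable from the non-expansive base.}

For $\vec c\in(C\cup\{-1\})^n$, put $f_{\vec c}(t)=f(S_{c_1}(t),\dots,S_{c_n}(t))$.
The map $t\mapsto f_{\vec c}(t)-t$ is continuous, non-increasing, and
non-negative at~$0$. So $\{t\in\I\mid f_{\vec c}(t)\ge t\}$ is an interval
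$[0,m_{\vec c}]$. We show that
\[
  f(y)=\max_{\vec c}\ \min\bigl(m_{\vec c},S_{-c_1}(y_1),\dots,S_{-c_n}(y_n)\bigr).
\]
If one of these minima equals $t>0$, then $S_{c_i}(t)\le y_i$ for all~$i$, so
$f(y)\ge f_{\vec c}(t)\ge t$.

Conversely, let $t=f(y)$, and let~$c_i$ be the largest element of $C\cup\{-1\}$
with $t+c_i\le y_i$. Then $S_{-c_i}(y_i)\ge t$, and it remains to show that
$f_{\vec c}(t)\ge t$. Lower the arguments~$y_i$ to $S_{c_i}(t)$ one at a time. If
the value drops below~$t$, we obtain a section~$g$ with
$g(S_{c_i}(t))<t\le g(y_i)$. By Step~2, there is $c\in C$ such that $g(t'+c)=t'$
for points $t'\in(g(S_{c_i}(t)),t)$ arbitrarily close to~$t$. These satisfy
$t'+c<y_i$, so $t+c\le y_i$ and hence $c\le c_i$. But then $t'+c\le S_{c_i}(t)$,
so $t'\le g(S_{c_i}(t))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generally}]
\emph{Failure for~$\G$.} Put
\[
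  \phi=\G(q\land(p\ominus\tfrac12))\land\G(q\land(\neg p\ominus\tfrac12)),\qquad
  \psi=\G(q\land r)\lor\G(q\land\neg r).
\]
If $\phi>t\ge0$, then $t<\frac12$ and $\mu(q>t)>2t$. Every successor satisfies
$r>t$ or $\neg r>t$, so $\psi>t$. Thus $\models\phi\le\psi$.

Consider a star with three leaves. One has probability $1-s$ and $q=0$. The
other two have probability $s/2$ and $q=1$, with $p=r=0$ at one and $p=r=1$ at
the other. At the centre, $\phi=\psi=s/2$. A formula~$\eta$ in the atom~$q$
alone takes values $\eta_0,\eta_1$ at the leaves with $q=0$ and $q=1$,
independently of~$s$, and at the centre
\[
  \G\eta=(\eta_0\land\eta_1)\lor(s\land\eta_1)\lor((1-s)\land\eta_0).
\]
So the value of a formula in~$q$ at the centre is piecewise linear in~$s$ with
slopes in $\{0,1,-1\}$. It cannot be~$s/2$ for all~$s$.

\emph{Uniform interpolation.} We check Proposition~\ref{prop:criterion}. The
dual of $\G^{a,b}$ is $\G^{a,b'}$ with $b'=1-b-\sum_ia_i$, and
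\[
  S_d(\G^{a,b}(f))=\bigl(\G^{a,b+d}(S_d\circ f)\lor S_d(0)\bigr)\land S_d(1).
\]
This gives condition~(1). For condition~(2), let
$\lambda=\bigwedge_{k\in[m]}\G^{a^k,b_k}$, where we pad with zero weights so that
all conjuncts have the same~$n$ arguments. We use the witness~$\{\id\}$, so
that~$J$ ranges over subsets of~$[n]$. Let~$\Delta$ be the simplex of probability
vectors on~$[m]$. For $\kappa\in\Delta$, put
\[
  b^\kappa=\sum_k\kappa_kb_k,\qquad a^\kappa(J)=\sum_k\kappa_k\sum_{i\in J}a^k_i\in\I.
\]

Fix $\mu$, $Y$ and $0\le t<1$, and let
\[
  B(x)=\{\emptyset\}\cup\{J\ne\emptyset\mid F^Y_J(x)>t\}
      =\{J\mid\exists y\in Y(x).\ \forall i\in J.\ y_i>t\}.
\]
By~\eqref{eq:G}, we have $\lambda_\mu[Y]>t$ iff there are distributions~$\rho_x$
on $B(x)$, for $x\in\supp\mu$, such that
\[
  \min_{\kappa\in\Delta}\Bigl(b^\kappa+\sum_x\mu(x)\sum_J\rho_x(J)\,a^\kappa(J)\Bigr)>t.
\]
The expression in brackets is affine in~$\kappa$ and in $(\rho_x)_x$, and both
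range over polytopes. By the minimax theorem, the condition is equivalent to
\begin{equation}\label{eq:dual}
  b^\kappa+\sum_x\mu(x)\max_{J\in B(x)}a^\kappa(J)>t\qquad\text{for all }\kappa\in\Delta.
\end{equation}
The non-trivial equations $a^\kappa(J)=a^\kappa(J')$ cut~$\Delta$ into finitely
many polytopes, on each of which the left side of~\eqref{eq:dual} is affine
in~$\kappa$. So it suffices to test the finite set~$K$ of their vertices. This
set does not depend on $\mu$, $Y$ or~$t$.

For $\kappa\in K$, let $0=r_0<r_1<\dots<r_l\le1$ be the values of~$a^\kappa$. For
$j\in[l]$, put $d^\kappa_j=r_j-r_{j-1}$ and
$\theta^\kappa_j(F)=\bigvee\{F_J\mid a^\kappa(J)\ge r_j\}$. Then
\[
  \sum_x\mu(x)\max_{J\in B(x)}a^\kappa(J)=\sum_{j}d^\kappa_j\,\mu\bigl(\theta^\kappa_j(F^Y)>t\bigr),
\]
and $\sum_jd^\kappa_j\le1$. By~\eqref{eq:G}, the definable modality
\[
  \Lambda(F)=\bigwedge_{\kappa\in K}\G^{d^\kappa,b^\kappa}\bigl((\theta^\kappa_j(F))_j\bigr)
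\]
satisfies $\Lambda_\mu(F^Y)>t$ iff $\lambda_\mu[Y]>t$, for all $t\in[0,1)$. It is
therefore a projection.

For rational parameters, the set~$K$ and the constant $\sup_a\xi(a)$
in~\eqref{eq:split} are rational and computable, so the whole construction is
effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:probably}]
Suppose that~$\chi$ is a uniform interpolant, with respect to~$p$, of
\[
  \phi=\E\E(q\land(p\ominus\tfrac12))\land\E\E(q'\land(\neg p\ominus\tfrac12)).
\]
For $\kappa\in\I$, put $m_\kappa(q,q')=\max(\kappa q,(1-\kappa)q')$. We first show
that in models where $q,q'\le\frac12$ everywhere,
\begin{equation}\label{eq:legendre}
  \chi=\min_{\kappa\in\I}\E\E\,m_\kappa(q,q').
\end{equation}

At every world, one of $p\ominus\frac12$ and $\neg p\ominus\frac12$ vanishes.
Bounding the minimum in~$\phi$ by a convex combination therefore gives
$\phi\le\E\E\,m_\kappa(q,q')$ in all models. For $k\ge1$, consider the formula
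\[
  \theta=\bigwedge_{c,c'\in\{0,1/k,\dots,1\}}\bigl((q\ominus c)\lor(q'\ominus c')\bigr)\oplus m_\kappa(c,c').
\]
Since~$m_\kappa$ is monotone and non-expansive,
$m_\kappa\le\theta\le m_\kappa+1/k$. So $\models\phi\le\E\E\theta$, and hence
$\models\chi\le\E\E\theta$. Letting $k\to\infty$ proves `$\le$'.

For `$\ge$', let~$\nu$ be the two-step distribution from a given world. Unravel
the model to depth two. Split each world at depth two that is a copy of~$x$ into
one world with $p=1$ and one with $p=0$, in proportions $\xi_x$ and $1-\xi_x$.
This is a $p$-variant, so it leaves~$\chi$ unchanged. Since
$\models\phi\le\chi$,
\[
  \chi\ge\max_\xi\min\Bigl(\sum_x\nu(x)\xi_xq(x),\ \sum_x\nu(x)(1-\xi_x)q'(x)\Bigr).
\]
By the minimax theorem, this is the right side of~\eqref{eq:legendre}.

Let~$N$ exceed the number of modalized subformulae of~$\chi$, and choose disjoint
non-degenerate intervals $Q_1,\dots,Q_N\subseteq(0,\frac12)$. Take a star with
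centre~$z$ and~$N$ equally likely leaves, where $q(j)=s_j\in Q_j$ and
$q'(j)=\frac12$. For $d\in[-\frac12,\frac12]$, add an absorbing world~$z'$ with
$q=\max(d,0)$ and $q'=\max(-d,0)$. Finally, add a root~$w$ that moves to $z$
and~$z'$ with probability~$\frac12$ each. Unspecified atoms have value~$0$.
By~\eqref{eq:legendre},
\[
  2\chi(w)=\max(-d,0)+\min_{\kappa\in\I}\bigl(h_s(\kappa)+\kappa d\bigr),
  \quad\text{where}\quad
  h_s(\kappa)=\frac1N\sum_j\max\Bigl(\kappa s_j,\frac{1-\kappa}2\Bigr).
\]
The function~$h_s$ is convex with slopes in $[-\frac12,\frac12]$, so
\[
  h_s(\kappa)=\max_{|d|\le1/2}\Bigl(\min_{\kappa'\in\I}\bigl(h_s(\kappa')+\kappa'd\bigr)-\kappa d\Bigr).
\]
Thus the map $d\mapsto\chi(w)$ determines~$h_s$. The breakpoints of~$h_s$ are the
numbers $1/(1+2s_j)$, so it also determines~$s$. By tameness, however, there are
$s\ne s'$ that give all modalized subformulae of~$\chi$ the same values at~$z$.
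These yield the same value~$\chi(w)$ for every~$d$, a contradiction.
\end{proof}

\end{document}
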